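# Three-mass triangle integrals, cyclotomic alphabets and Calabi–Yau periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which functions are needed, at all loop orders, for triangle integrals with massless propagators and three off-shell legs. We construct two explicit families of scalar integrals that are finite in four dimensions. The first consists of multiple polylogarithms, and its member with $5k+3$ loops has symbol letters at every primitive $2^k$-th root of unity. Hence no finite alphabet covers even the polylogarithmic triangles. The second family is planar and is not polylogarithmic. Its member with $4k-1$ loops contains, in a limit of its discontinuities, the periods of the Dwork family of Calabi–Yau $(k-2)$-folds.

## 1 Introduction

A multi-loop computation becomes much easier when the functions in the answer are known in advance. For polylogarithmic integrals this information is the symbol alphabet, on which both the bootstrap and canonical differential equations rely. It is therefore natural to ask whether a given kinematics has one function space that serves at every loop order.

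This paper treats triangles with massless propagators and three off-shell legs, which depend on two variables $z$ and $\bar z$. Chavez and Duhr [1] expressed the one- and two-loop master integrals, up to weight four, through single-valued polylogarithms with the letters
$$z,\quad \bar z,\quad 1-z,\quad 1-\bar z,\quad z-\bar z. \tag{1.1}$$
They conjectured that these letters suffice at all loop orders.

The conjecture is known to fail in this form. Panzer [2] showed that all triangles up to three loops are linearly reducible, and found the further letters $z\bar z-1$, $z+\bar z-1$ and $z\bar z-z-\bar z$. A pole at $z\bar z=1$ also occurs in the three-loop "Easy" integral [3]. Infinite families are known to be polylogarithmic [4–6], and Schnetz [7] developed single-valued functions with arbitrary letters bilinear in $z,\bar z$.

Beyond polylogarithms, elliptic cuts have been found in four-loop conformal integrals [8], while the expectation that scalar triangles are linearly reducible has also been expressed recently [9]. Calabi–Yau geometries of unbounded dimension appear in massless integrals with a growing number of legs [10] or with non-integer propagator powers [11, 12]. To our knowledge, it has not been decided whether a finite enlargement of (1.1) covers all polylogarithmic triangles. Nor do we know a proof that a four-dimensional scalar triangle fails to be polylogarithmic.

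We settle both questions. The integrals $I_k$ and $J_k$ below are defined in section 2. They have unit propagator powers and no numerators, and they converge absolutely in $D=4$.

**Result A.** *The triangle $I_k$ has $5k+3$ loops. It is a linear combination of multiple polylogarithms with algebraic coefficients. For $k\ge1$ and every primitive $2^k$-th root of unity $\zeta$, its analytic continuation has logarithmic branch points along each of the curves*
$$z=\zeta,\qquad \bar z=\zeta,\qquad z\bar z=\zeta .$$
*In particular, no finite alphabet of algebraic letters covers all polylogarithmic triangles.*

**Result B.** *The triangle $J_k$ is planar and has $4k-1$ loops. For $k\ge3$ it is not a linear combination, with algebraic coefficients, of iterated integrals of algebraic one-forms on the kinematic space. The periods of the Dwork family of Calabi–Yau $(k-2)$-folds arise from it by derivatives, discontinuities and a scaling limit.*

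Both results concern the integrals themselves, and not merely cuts of their integrands. We use the self-duality of three-point integrals [13, 14], the Gegenbauer expansion [15] and hyperlogarithmic integration [16]. The main new ingredient is a closed recursion for a double discontinuity, which is simple enough to be followed through arbitrarily many Riemann sheets.

Section 2 defines the two families, and section 3 shows that the first is polylogarithmic. Section 4 derives the recursion, and section 5 uses it to prove Result A. Result B is proved in section 6. Two appendices contain the expansions on which the arguments rest.

## 2 Off-shell triangles and their convolutions

### 2.1 Momentum space and position space

Consider a connected graph with $E$ edges, three external vertices $1,2,3$ and $V$ internal vertices. The Euclidean momentum $p_i$ enters at vertex $i$, and there are $L=E-V-2$ loops. As in ref. [1] we set
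$$u=\frac{p_1^2}{p_3^2}=z\bar z,\qquad v=\frac{p_2^2}{p_3^2}=(1-z)(1-\bar z).$$
The graph defines a momentum-space integral and a position-space integral,
$$T=\int\prod_{j=1}^L\frac{d^4k_j}{\pi^2}\prod_e\frac1{q_e^2},\qquad f=\int\prod_{j=1}^V\frac{d^4y_j}{\pi^2}\prod_e\frac1{x_e^2}.$$
Here $x_e$ is the difference of the endpoints of $e$, and the external vertices sit at $x_1,x_2,x_3$.

Put $M=E-2V$. For $M\geq 1$ the projective parametric representation of $f$ is [14]
$$f=(M-1)!\int\Omega\,\frac{\Psi^{M-2}}{\big(x_{23}^2\mathcal F_1+x_{13}^2\mathcal F_2+x_{12}^2\mathcal F_3\big)^M}. \tag{2.1}$$
The polynomial $\mathcal F_i$ sums the spanning two-forests that separate $i$ from the other two external vertices, and $\Psi$ sums the three-forests that separate all three. Each forest is weighted by the product of the parameters of its edges. If (2.1) converges, it is holomorphic wherever all $x_{ij}^2$ have positive real part.

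For $M=2$ we have $L=V$ and $E-2L=2$. Then $\Psi$ drops out of (2.1), and the first Symanzik polynomial drops out of the parametric form of $T$. Inverting all edge parameters turns one integral into the other, so
$$T=f\qquad\text{for}\quad M=2,\quad (p_1^2,p_2^2,p_3^2)=(x_{23}^2,x_{13}^2,x_{12}^2). \tag{2.2}$$
All integrands are positive, so either side converges when the other does. This self-duality was observed by Jiang and generalized by Schnetz [13]. It lets us build momentum-space triangles by position-space operations.

We identify $\mathbb R^4$ with the quaternions and put $x_2=0$, $x_1=1$, $x_3=x$. Then $f$ becomes a function $F(x)$ with $u=|x|^2$ and $v=|1-x|^2$. It is a class function, that is, it depends only on the eigenvalues $z,\bar z$ of $x$.

Gluing two graphs at all three external vertices multiplies their functions and adds their values of $M$. Alternatively, we may identify the two vertices $2$, join vertex $3$ of the first graph to vertex $1$ of the second, and integrate over that vertex. The result has weight $M+M'-2$ and function $(u^{2-M'}F)\circ F'$, where
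$$(F\circ F')(x)=\int\frac{d^4y}{\pi^2|y|^4}\,F(y)\,F'(xy^{-1}). \tag{2.3}$$

### 2.2 Two families of finite integrals

Our building blocks are the edge from $1$ to $3$, the three-pointed star, and their product:
$$P=\frac1v,\qquad \Phi=P\circ P=\frac{2\,\mathrm{Li}_2(z)-2\,\mathrm{Li}_2(\bar z)+\ln u\,\ln\frac{1-z}{1-\bar z}}{z-\bar z},\qquad K=\frac\Phi v .$$
They have $M=1,1,2$ respectively. Appending an edge at vertex $3$ is the operation $\mathsf AF=(uF)\circ P$. We define
$$I_0=K\circ K,\qquad I_{k+1}=\Big[\frac1v\,\mathsf A\big(\Phi\cdot\mathsf AI_k\big)\Big]\circ K, \tag{2.4}$$
$$J_1(u,v)=I_0(v,u),\qquad J_{k+1}=J_k\circ J_1. \tag{2.5}$$
The function $I_0$ is the Easy integral of ref. [3] with one point at infinity, and $J_1$ is the same graph with vertices $1$ and $2$ exchanged.

All these graphs have $M=2$. Each step of (2.4) adds five internal vertices and each step of (2.5) adds four. By (2.2), $I_k$ and $J_k$ are therefore momentum-space triangles with $5k+3$ and $4k-1$ loops, at $p_3^2=1$. Convolution preserves planarity with the external vertices on the boundary, so $J_k$ is planar.

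To prove convergence, say that $F$ has type $(\alpha,\beta,\omega)$ if for every $\delta>0$
$$|F|\le C_\delta\,u^{\alpha-\delta}(1+u)^{2\delta-\alpha-\beta}(1+1/v)^{\omega+\delta}.$$
Types add under multiplication. Suppose that $\omega,\omega'\le1$, $\alpha+\beta'>0$ and $\alpha'+\beta>0$. Then (2.3) converges and has type $(\min(\alpha,\alpha'),\min(\beta,\beta'),0)$. Indeed, in the variable $\ln|y|^2$ it is a convolution of exponentials. The singularities at $y=1$ and $y=x$ are integrable, and their collision costs an arbitrarily small power of $v$.

The functions $P,\Phi,K$ have types $(0,1,1)$, $(0,1,0)$, $(0,2,1)$. Starting from type $(0,2,0)$, the five operations in (2.4) give in turn
$$(0,1,0),\quad(0,2,0),\quad(0,1,0),\quad(0,2,1),\quad(0,2,0).$$
Type $(0,2,0)$ is also preserved by $u\leftrightarrow v$ and by convolution. Hence all $I_k$ and $J_k$ converge.

## 3 Cyclotomic multiple polylogarithms

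We now show that convolution preserves a suitable class of polylogarithms. The argument is the linear reduction of ref. [16], applied on a torus as in ref. [17].

A *monomial* in $t_1,\dots,t_d$ is a root of unity times a product of rational powers of the $t_i$. The *letters* are the $t_i$ and the functions $1-\mu$, where $\mu$ is a non-constant monomial. Constants are *pure* of weight zero. A germ $h$ is pure of weight at most $w$ if $dh=\sum_ih_i\,d\ln\ell_i$, with letters $\ell_i$ and with $h_i$ pure of weight at most $w-1$. Let $\mathcal C_d$ be the complex algebra generated by pure functions, monomials and inverse letters.

The difference of two monomials is a monomial times a letter or a constant. By the differential equation of the multiple polylogarithms, $G(a_1,\dots,a_n;a)$ is therefore pure whenever its arguments are monomials or zero. The same holds for its regularized values.

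Single out $t=t_d$, and replace it by a root so that only integer powers of $t$ occur. Each letter then factors into $t$-independent terms, powers of $t$, and terms $t-\nu$, where $\nu$ is a monomial in the other variables. It follows that every pure function has the form
$$h=\sum_{\vec a}c_{\vec a}\,G(\vec a;t),\qquad a_i\in\{0\}\cup\{\nu\}, \tag{3.1}$$
with $c_{\vec a}$ pure in the other variables. To see this, use induction on the weight to integrate $\partial_th$. The remainder is pure and independent of $t$. Setting $t$ to a root of unity at which no letter vanishes identically shows that it is pure in $d-1$ variables.

Equation (3.1) has three consequences.

1. Every element of $\mathcal C_d$ has a primitive in $t$ that lies in $\mathcal C_d$. This follows by partial fractions and integration by parts.
2. If an element has a limit as $t$ tends to $0$, $\infty$ or a monomial in the other variables, the limit lies in $\mathcal C_{d-1}$. It is the constant term of the expansion in powers and logarithms.
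3. By induction on $d$, every element is a combination of multiple polylogarithms with algebraic coefficients.

Now let $F,F'\in\mathcal C_2$ be three-point functions whose convolution converges absolutely. Write $z=re^{i\theta}$ with $r<1$. Let the eigenvalues of $y$ and $xy^{-1}$ be $\rho e^{\pm i\varphi}$ and $(r/\rho)e^{\pm i\psi}$. Then $\cos\psi=\cos\theta\cos\varphi+\sin\theta\sin\varphi\cos\gamma$, where $\gamma$ is the remaining polar angle. Trading $\gamma$ for $\psi$ gives
$$F\circ F'=\frac2{\pi\sin\theta}\int_0^\infty\frac{d\rho}\rho\int_0^\pi d\varphi\,\sin\varphi\,F(\rho e^{i\varphi})\int_{\theta-\varphi}^{\theta+\varphi}d\psi\,\sin\psi\,F'\Big(\frac r\rho e^{i\psi}\Big). \tag{3.2}$$

Split the radial integral at $\rho=r$ and $\rho=1$. On each open piece the integrand is real-analytic, by (2.1). It lies in $\mathcal C_5$ in the variables $r,e^{i\theta},\rho,e^{i\varphi},e^{i\psi}$. Where the real domain meets the zeros of a letter, we may pass around them without changing the function. All limits of integration are monomials, $0$ or $\infty$. Three applications of properties 1 and 2 give $F\circ F'\in\mathcal C_2$.

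The functions $u$, $P$ and $\Phi$ lie in $\mathcal C_2$. Hence so does every convergent graph built from them by products and convolutions, at any loop order. This includes $I_k$ and all intermediate functions in (2.4), and proves the first part of Result A.

## 4 Leading discontinuities

Rather than evaluate $I_k$, we follow the highest power of $\ln u$ at the origin, and within it the highest power of $\ln(1-z)$. These coefficients are linear combinations of branches of the integral. Indeed, suppose that $h=\sum_{j\le q}h_j\ln^j\ell$ with holomorphic $h_j$, and let $\mathcal M$ be the monodromy around $\ell=0$. Then
$$h_q=\frac1{q!}\Delta^qh,\qquad \Delta=\frac{\mathcal M-1}{2\pi i}. \tag{4.1}$$

### 4.1 The limit $u\to0$

Say that $F$ has *degree* $p$ if near $x=0$ it equals $\sum_{l\le p}F^{(l)}(x)\ln^lu$, with analytic $F^{(l)}$. We allow $F^{(p)}$ to vanish. Decompose
$$F^{(p)}=\sum_{m>n\ge0}F_{mn},$$
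where $F_{mn}$ is $u^n$ times a homogeneous harmonic polynomial of degree $m-n-1$. For a class function,
$$F_{mn}=c_{mn}\chi_{mn},\qquad \chi_{mn}=\frac{z^m\bar z^n-z^n\bar z^m}{z-\bar z}.$$
In that case we extend $c_{mn}$ antisymmetrically and define the *leading coefficient*
$$A=(z-\bar z)F^{(p)}=\sum_{m,n\ge0}c_{mn}z^m\bar z^n .$$

The following rule is proved in appendix A.

**Convolution rule.** *Let $F$ have degree $p$, and let $F'$ be a class function of degree $p'$ with coefficients $c'_{mn}$. Suppose that both are integrable against $|y|^{-4}\ln^j|y|\,d^4y$, for all $j$, outside every neighbourhood of $0$. Then $F\circ F'$ has degree $p+p'+1$, and*
$$(F\circ F')_{mn}=-\frac{p!\,p'!}{(p+p'+1)!}\,\frac{c'_{mn}}{m-n}\,F_{mn}. \tag{4.2}$$

Let $H_m=\sum_{j=1}^m1/j$. The data for our building blocks are:

- $P$ has degree $0$, with $c_{m0}=1$ for $m\ge1$ and $c_{mn}=0$ for $m,n\ge1$.
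- $\Phi$ has degree $1$, with $A=\ln\frac{1-z}{1-\bar z}$.
- $K$ has degree $1$, with $c_{mn}=H_n-H_m$.

We need the effect of each operation in (2.4) on a function of degree $p\ge1$.

Multiplication by $1/v$ divides $A$ by $v$. Multiplication by $\Phi$ raises the degree by one and multiplies $A$ by $\ln\frac{1-z}{1-\bar z}/(z-\bar z)$.

Appending an edge does not raise the degree. Indeed, $uF$ has $c_{m0}=0$, so (4.2) vanishes for $(uF)\circ P$. The propagator is the Green function of the Laplacian, which gives
$$\partial_z\partial_{\bar z}\big[(z-\bar z)\mathsf AF\big]=-(z-\bar z)F.$$
Let $A'$ be the leading coefficient of $\mathsf AF$. The terms with $\ln^pu$ give $\partial_z\partial_{\bar z}A'=-A$. The terms with $\ln^{p-1}u$ show that $\partial_zA'/\bar z+\partial_{\bar z}A'/z$ is holomorphic. So $A'$ is constant on both axes, and it vanishes there by antisymmetry. Therefore
$$A'=-\int_0^zdw\int_0^{\bar z}d\bar w\,A(w,\bar w). \tag{4.3}$$

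Finally, by (4.2), the leading coefficient $A'$ of $F\circ K$ satisfies
$$\vartheta A'=\frac{(\mathcal H-\bar{\mathcal H})A}{(p+1)(p+2)},\qquad \vartheta=z\partial_z-\bar z\partial_{\bar z}. \tag{4.4}$$
Here $\mathcal H$ multiplies $z^m$ by $H_m$, and $\bar{\mathcal H}$ acts likewise on $\bar z$. Explicitly,
$$\mathcal HA=\int_0^zdw\,\frac{A(z,\bar z)-A(w,\bar z)}{z-w}. \tag{4.5}$$

All these operations preserve holomorphy in a polydisc $|z|<1$, $|\bar z|<\delta$.

### 4.2 The limit $z\to1$

Put $\lambda=\ln(1-z)$. Let $\mathcal A_q$ be the space of functions that are holomorphic in such a polydisc and that, near $(z,\bar z)=(1,0)$, are polynomials of degree at most $q$ in $\lambda$ with holomorphic coefficients. We call the coefficient of $\lambda^q$ the *top term*.

Near $(1,0)$ we may use coordinates $(z,u)$, in which $\vartheta=z\partial_z$. Integrating $\lambda^j$ times a holomorphic function over $z$ does not raise the power of $\lambda$. A simple pole at $z=1$ raises it by one, through its residue.

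We begin with the three-loop integral. By (4.2), $I_0$ has degree $3$, and its leading coefficient obeys
$$\vartheta A=-\frac16\sum_{m,n}(H_m-H_n)^2z^m\bar z^n=-\frac{\lambda^2}{6(1-z)(1-\bar z)}+\dots.$$
We used $\sum_m H_m^2z^m=(\lambda^2+\mathrm{Li}_2(z))/(1-z)$. The omitted terms have lower powers of $\lambda$ and at most simple poles. So $A\in\mathcal A_3$, with top term
$$B_0=\frac1{18(1-u)}. \tag{4.6}$$

For the general step we need the action of $\mathcal H$. We claim that it maps $\mathcal A_q$ to $\mathcal A_{q+1}$ and multiplies the top term by $-q/(q+1)$.

To see this, consider a term $\lambda^j\beta(z)$ with $\beta$ holomorphic, and split (4.5) at $w=1-\delta$. The far part has degree at most $j$ in $\lambda$. So does the error made by replacing $\beta(w)$ with $\beta(z)$ in the near part. After the substitution $1-w=\tau(1-z)$, what remains is
$$\beta(z)\int_1^{\delta/(1-z)}\frac{\lambda^j-(\lambda+\ln\tau)^j}{\tau-1}\,d\tau .$$
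Replacing $\tau-1$ by $\tau$ changes only terms of degree at most $j$. The resulting integral is $-\frac j{j+1}\lambda^{j+1}$ plus lower powers, which proves the claim. The operator $\bar{\mathcal H}$ simply preserves $\mathcal A_q$.

Now suppose that the leading coefficient of $I_k$ lies in $\mathcal A_q$, with $q\ge3$ and top term $B_k$. By (4.3), that of $\mathsf AI_k$ lies in $\mathcal A_q$. Call its top term $X_k$. Multiplication by $\Phi$ gives an element of $\mathcal A_{q+1}$ with top term $X_k/(z-\bar z)$. A second use of (4.3) gives an element of $\mathcal A_{q+1}$, whose top term we call $Y_k$.

This last function is an integral over $z$, so the coefficients of all positive powers of $\lambda$ vanish at $z=1$. Dividing by $v$ therefore gives
$$\frac{r(\bar z)}{1-z}+\big(\text{an element of }\mathcal A_{q+1}\text{ with top term }Y_k/v\big),$$
with $r$ holomorphic near $0$.

We insert this into (4.4). Since $\mathcal H\frac1{1-z}=-\frac\lambda{1-z}$, the pole contributes at most $\lambda^2$ after integration. It does not affect the highest power $\lambda^{q+2}$. The leading coefficient of $I_{k+1}$ thus lies in $\mathcal A_{q+2}$, and we obtain the recursion
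$$\boxed{\ \partial_z\partial_{\bar z}X_k=-B_k,\qquad \partial_z\partial_{\bar z}Y_k=-\frac{X_k}{z-\bar z},\qquad \vartheta B_{k+1}=\gamma_k\frac{Y_k}v\ } \tag{4.7}$$
with non-zero rational constants $\gamma_k$. Equations (4.3) and (4.6) also give
$$X_0=\tfrac1{18}\big[\mathrm{Li}_2(\bar z)-\mathrm{Li}_2(u)\big]. \tag{4.8}$$

## 5 Analytic continuation and the symbol alphabet

By (4.1), $B_k$ is a linear combination of branches of $(z-\bar z)I_k$. The analogous statement holds for $X_k$ and $Y_k$ and the intermediate integrals. By section 3, any finite number of these functions continue along all paths in the complement of a finite union $\Sigma$ of curves. We include in $\Sigma$ all curves named below. A point of such a curve is *generic* if it lies on no other.

The coefficients in (4.7) are rational. The recursion therefore remains valid when the same linear combination of continuations is applied to all functions in it.

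We use two elementary facts, in which "hol" denotes a function holomorphic near the point considered. First, in local coordinates $(s,t)$ at a generic point of a curve $t=t_0(s)$, and for holomorphic $\rho$,
$$\partial_th=\rho\ln(t-t_0)+\text{hol}\quad\Longrightarrow\quad h=\ln(t-t_0)\int_{t_0}^t\rho\,dt'+\text{hol}. \tag{5.1}$$
Indeed, $h$ minus the logarithmic term has a holomorphic $t$-derivative. It is also holomorphic in $s$ on a nearby line of constant $t$ that misses the curve. In particular, constants of integration cannot cancel the logarithm.

Second, if $\rho$ is holomorphic in a disc containing $a$ and $b\ne a$, then near $w=a$
$$\int_a^b\frac{\rho(t)\,dt}{t-w}=-\rho(w)\ln(w-a)+\text{hol}. \tag{5.2}$$

We prove the following statement by induction on $k$.

**$(\star_k)$** *For each primitive $2^k$-th root of unity $c$, some combination of branches of $X_k$ equals $\eta(u)\ln(u-c)+\mathrm{hol}$ near a generic point of the curve $u=c$. Here $\eta$ is holomorphic at $c$ and not identically zero.*

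For $k=0$ this follows from (4.8), with $c=1$ and $\eta=\frac1{18}\ln u$. Assume $(\star_k)$. Let $\zeta$ be a primitive $2^{k+1}$-th root of unity, and put $c=\zeta^2$. Note that $\zeta\ne1$ and $\zeta\neq c$.

**From $u=\zeta^2$ to $\bar z=\zeta$.** Take the corresponding combination of branches of $Y_k$. Apply (5.1) to its $\bar z$-derivative, with $t=z$, using the second equation in (4.7). The discontinuity $Y'$ across $u=c$ then satisfies
$$\partial_{\bar z}Y'=-\int_{c/\bar z}^z\frac{\eta(w\bar z)\,dw}{w-\bar z}=-\int_c^u\frac{\eta(s)\,ds}{s-\bar z^2}.$$
Fix $u$ at a generic value close to $c$. Move $\bar z$ to $\zeta$, keeping $\bar z^2$ off the segment $[c,u]$. By (5.2), the right-hand side becomes $\eta(\bar z^2)\ln(\bar z-\zeta)+\text{hol}$. Then (5.1) gives
$$Y'=\chi(\bar z)\ln(\bar z-\zeta)+\text{hol},\qquad \chi(t)=\int_\zeta^t\eta(s^2)\,ds\not\equiv0 .$$

**From $\bar z=\zeta$ to $u=\zeta$.** In coordinates $(u,\bar z)$, the third equation in (4.7) reads
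$$\partial_{\bar z}B_{k+1}=-\frac{\gamma_kY_k}{(\bar z-u)(1-\bar z)} .$$
By (5.1), the corresponding combination of branches of $B_{k+1}$ has a logarithm along $\bar z=\zeta$, with the non-zero coefficient
$$B'=-\gamma_k\int_\zeta^{\bar z}\frac{\chi(t)\,dt}{(t-u)(1-t)} . \tag{5.3}$$
The function $B'$ is a discontinuity, so it is itself a combination of branches of $B_{k+1}$. Now fix $\bar z$ at a generic value close to $\zeta$. Move $u$ to $\zeta$, keeping it off the segment $[\zeta,\bar z]$. By (5.2),
$$B'=\phi(u)\ln(u-\zeta)+\text{hol},\qquad \phi(u)=\frac{\gamma_k\,\chi(u)}{1-u}\not\equiv0 . \tag{5.4}$$

**Closing the induction.** Apply (5.1) twice to the first equation in (4.7), once in $z$ and once in $\bar z$. The corresponding combination of branches of $X_{k+1}$ has a logarithm along $u=\zeta$, with coefficient
$$-\int_\zeta^u\frac{ds}s\int_\zeta^s\phi(s')\,ds'\not\equiv0 .$$
This proves $(\star_{k+1})$.

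Equations (5.3) and (5.4) show that $B_{k+1}$ has monodromy of infinite order around $\bar z=\zeta$ and around $u=\zeta$. The same is then true of $I_{k+1}$, and the symmetry $z\leftrightarrow\bar z$ adds the curve $z=\zeta$.

Suppose that no letter of an algebraic alphabet has a zero or a pole along one of these curves. Then every iterated integral in that alphabet is finitely branched at a generic point of the curve, even after multiplication by algebraic functions. So every alphabet for $I_{k+1}$ must have zeros or poles along all the curves we found. A finite alphabet does so along only finitely many curves. This completes the proof of Result A.

In terms of the invariants, the new singularities lie at
$$p_1^2=\zeta\,p_3^2\qquad\text{and}\qquad(1-\zeta)\,p_1^2+\zeta\,p_2^2=\zeta(1-\zeta)\,p_3^2 .$$
For example, the eight-loop integral $I_1$ requires $1+z$, $1+\bar z$ and $1+z\bar z$. At $L=5k+3$ loops there are at least $3\cdot2^{k-1}$ singular curves in the $(z,\bar z)$ plane, so their number grows exponentially with $L$.

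## 6 Triangles beyond multiple polylogarithms

### 6.1 The double discontinuity of $J_k$

In appendix B we show that $J_1$ has degree $3$, with leading coefficient
$$\tilde A=\sum_{m,n}a_{mn}z^m\bar z^n=-\frac13\int_{1-z}^{1-\bar z}ds\,\frac{\ln s\,\ln(s/v)}{(1-s)(v-s)} . \tag{6.1}$$
This function is holomorphic for $z,\bar z\notin[1,\infty)$. It lies in $\mathcal A_3$, with top term $1/(18(1-v))$.

By (4.2), $J_k$ has degree $4k-1$, and its leading coefficient $A_k$ satisfies
$$\vartheta^{k-1}A_k\ \propto\ \sum_{m,n}a_{mn}^k\,z^m\bar z^n . \tag{6.2}$$
Here and below, $\propto$ means equality up to a non-zero constant. The discontinuity of such a Hadamard product is the convolution of the discontinuities, a fact that goes back to Borel (see ref. [18]). We derive the version we need.

For $w>1$, let $\rho(w,\bar z)=\sum_n\rho_n(w)\bar z^n$ be the jump of $\tilde A$ across its cut, divided by $2\pi i$. Near $w=1$ it is a polynomial of degree two in $\ln(w-1)$ with holomorphic coefficients. The highest coefficient is
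$$-\frac1{6(1-v)}=-\frac1{6w}\sum_n\bar z^n\Big(1-\frac1w\Big)^n .$$
For $R$ slightly larger than $1$, Cauchy's formula gives
$$a_{mn}=\int_1^Rw^{-m-1}\rho_n(w)\,dw+O(C^nR^{-m}).$$
Hence $a_{mn}^k$ obeys the same formula, with a larger $C$ and with $\rho_n$ replaced by
$$\rho_n^{(k)}(w)=\int_{w_i\ge1,\ w_1\cdots w_k=w}\ \prod_{i=1}^k\rho_n(w_i)\prod_{i=1}^{k-1}\frac{dw_i}{w_i} .$$

Substitute $w_i=w^{\tau_i}$, with $\tau$ in the standard simplex. Then $\ln(w_i-1)=\ln(w-1)+\ln\tau_i+\text{hol}$. So $\rho_n^{(k)}$ has degree $2k$ in $\ln(w-1)$, and its highest coefficient is the convolution of the highest coefficients.

Up to a function holomorphic at $(1,0)$, the series (6.2) is the Cauchy transform $\int_1^R\sum_n\rho_n^{(k)}(w)\bar z^n\,dw/(w-z)$. It therefore lies in $\mathcal A_{2k+1}$. Its top term is proportional to $\mathcal B_k/z$, where
$$\mathcal B_k(z,\bar z)=\ln^{k-1}z\int_{\tau_i\ge0,\ \sum\tau_i=1}\frac{d\tau_1\cdots d\tau_{k-1}}{1-\bar z\prod_{i=1}^k(1-z^{-\tau_i})} . \tag{6.3}$$
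By (4.1), $\mathcal B_k$ is obtained from $J_k$ by discontinuities, derivatives and multiplication by polynomials.

Now put $z=1+\varepsilon$ and $\bar z=\xi/\varepsilon^k$. The function $h=\varepsilon^{1-k}\mathcal B_k$ is holomorphic near $\varepsilon=\xi=0$. Its value at $\varepsilon=0$ is
$$W(\xi)=\int\frac{d\tau_1\cdots d\tau_{k-1}}{1-\xi\,\tau_1\cdots\tau_k}=\sum_{n\ge0}\frac{n!^k}{(kn+k-1)!}\,\xi^n . \tag{6.4}$$

### 6.2 The monodromy

Call a germ *virtually unipotent* if it has the following properties. It continues along all paths outside a proper algebraic subset. Its branches span a finite-dimensional space, and on this space a subgroup of finite index of the fundamental group acts unipotently.

Every combination of iterated integrals of algebraic one-forms with algebraic coefficients is virtually unipotent. Indeed, on a finite cover all the algebraic data become single-valued, and the monodromy then changes an iterated integral only by shorter ones. This covers all multiple polylogarithms with algebraic arguments. The property is inherited by derivatives, rational multiples and combinations of branches.

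Suppose that $J_k$ is virtually unipotent. Then so is $h$, and we claim that so is $W$. Remove from the $\xi$-line the finitely many points at which the other singular curves of $h$ meet $\varepsilon=0$. Choose loops that generate the fundamental group of the remainder. For $\varepsilon$ on a sufficiently small circle, these loops avoid the singular curves of $h$, and they commute with the loop around that circle. The map $h\mapsto\oint h\,d\varepsilon/(2\pi i\varepsilon)$ therefore commutes with continuation along them, and it sends $h$ to $W$. So the span of the branches of $W$ is a quotient of a space of branches of $h$. This proves the claim.

It remains to show that $W$ is not virtually unipotent for $k\ge3$. The recursion for the coefficients in (6.4) gives
$$\mathcal L\,W=k,\qquad \mathcal L=k\prod_{j=1}^{k-1}\big(k\,\xi\partial_\xi+j\big)-\xi\,(\xi\partial_\xi+1)^{k-1}. \tag{6.5}$$
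The operator $\mathcal L$ is hypergeometric of order $k-1$. Its exponents are $-j/k$ at $\xi=0$, and they all equal $1$ at infinity.

We use two standard facts about hypergeometric equations [19]. The monodromy is irreducible if no exponent at zero and exponent at infinity have an integer sum. In that case, the monodromy at infinity has one Jordan block for each distinct eigenvalue. So $\mathcal L$ has irreducible monodromy, and for $k\ge3$ the monodromy at infinity has infinite order.

By Stirling's formula, the coefficients of $W$ behave like a constant times $k^{-kn}n^{-(k-1)/2}$. So $W$ is not rational. Since it solves a Fuchsian equation, it is not single-valued. The differences of its branches solve $\mathcal Lg=0$, and by irreducibility they span the whole solution space.

If a subgroup of finite index acted unipotently on this space, then so would a normal subgroup of finite index. Its fixed vectors would form a non-zero invariant subspace, and hence the whole space. The monodromy group of $\mathcal L$ would then be finite, which is a contradiction. Thus $J_k$ is not virtually unipotent for $k\ge3$.

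Finally, $\mathcal L$ annihilates
$$\frac1\xi\sum_{n\ge0}\frac{(kn)!}{n!^k}\,\xi^{-n}.$$
Apart from the factor $1/\xi$, this is the fundamental period of the Dwork family $x_1^k+\dots+x_k^k=k\psi\,x_1\cdots x_k$ in $\mathbb P^{k-1}$, with $\xi=(k\psi)^k$. The discontinuities of $\xi W$ therefore span all periods of the holomorphic form of this family. This completes the proof of Result B.

We obtain an elliptic curve at $11$ loops, a K3 surface at $15$ loops, and the periods of the mirror quintic at $19$ loops.

## 7 Conclusion

We have shown that the function space of ref. [1] cannot be extended to all loop orders by adding finitely many letters. Products and convolutions give an infinite class of polylogarithmic triangles, and within this class the number of singular curves grows exponentially with the loop order. Allowing infinitely many letters does not suffice either. Exchanging two legs of the three-loop building block produces planar triangles with Calabi–Yau periods of every dimension.

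We do not claim that our loop orders are minimal, and we have not determined the complete alphabet of $I_k$. The products in (2.4) do not preserve planarity, so we leave open whether planar polylogarithmic triangles also need an infinite alphabet. Our results concern individual integrals, and cancellations may occur in amplitudes.

## A The convolution rule

Fix a small $R>0$ and take $|x|\ll R^2$. We divide (2.3) into three regions.

For $|y|>R$, insert the expansion of $F'(xy^{-1})$ at the origin. Its logarithms are $\ln u-\ln|y|^2$. By the integrability assumption, this region gives a function of degree $p'$.

For $|y|<|x|/R$, use $xy^{-1}$ as the integration variable. The same argument gives a function of degree $p$.

For $|x|/R<|y|<R$, both functions can be expanded. The measure is $d\ln|y|^2\,d\hat y$, where $d\hat y$ is the normalized measure on the unit sphere. On that sphere, $\chi_{m'n'}$ is the character of the representation of $SU(2)$ of dimension $m'-n'$. For a spherical harmonic $g$ of degree $d-1$, Schur orthogonality gives
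$$\int d\hat y\;g(\hat y)\,\chi_{m'n'}(\hat x\hat y^{-1})=\delta_{d,\,m'-n'}\,\frac{g(\hat x)}d .$$
Thus a term $(m,n)$ of $F^{(l)}$ pairs only with terms $(m',n')$ of $F'^{(l')}$ that have $m-n=m'-n'$. The radial integral is
$$\int_{u/R^2}^{R^2}\frac{dt}t\,t^{\,n-n'}\ln^lt\,\ln^{l'}\frac ut .$$
For $n\ne n'$, its endpoints give polynomials in $\ln u$ of degree at most $\max(l,l')$. For $n=n'$ it equals
$$-\frac{l!\,l'!}{(l+l'+1)!}\ln^{l+l'+1}u+\text{lower powers}.$$

In all cases the coefficients of the logarithms are polynomials in $x$, of degree $m+n-1$ or $m'+n'-1$. By analyticity, the components of $F^{(l)}$ and $F'^{(l')}$ grow at most exponentially with the degree. For complex $x$, the sums are therefore bounded by
$$\sum C^{m+n+m'+n'}R^{m+n-m'-n'}|x|^{m'+n'-1}$$
and by the same sum with primed and unprimed indices exchanged. These converge for small $R$ and $|x|\ll R$.

Only the terms with $l=p$, $l'=p'$ and $n=n'$ reach degree $p+p'+1$, and they give (4.2). The estimates are uniform, so holomorphic dependence of $F$ on further parameters is preserved.

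## B The crossed three-loop integral

Write $f_\star$ for the star integral. Then
$$J_1=\int\frac{d^4y}{\pi^2}\,\frac{f_\star(0,1,y)\,f_\star(1,y,x)}{y^2\,(y-x)^2},$$
where squares denote Euclidean norms. The region $|y|>R$ is analytic at $x=0$.

For $|y|<R$, put $s=(1-y)^2$. The formula for $\Phi$ gives
$$f_\star(0,1,y)=\sigma\ln y^2+\text{analytic},\qquad f_\star(1,y,x)=\sigma'\ln(y-x)^2+\text{analytic}.$$
The coefficients are holomorphic in $y^2$, $(y-x)^2$, $s$ and $v$. At $y^2=(y-x)^2=0$ they reduce to
$$\sigma=\frac{\ln s}{1-s},\qquad\sigma'=\frac{\ln(s/v)}{v-s}. \tag{B.1}$$

We have $(y-x)^2=y^2\,v(xy^{-1})$. So this region is a sum of convolutions $F\circ F'$, in which $F$ has degree at most two and $F'$ is $P$ or $P\ln v$. Both choices of $F'$ have degree zero. We treat the $x$-dependence of $F$ as a parameter. By (4.2), $J_1$ has degree three, and the coefficient of $\ln^3u$ is
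$$-\tfrac13\Lambda(\sigma\sigma'),\qquad\Lambda(g)=\sum_{m\ge1}\frac{g_{m0}(x)}m .$$

The functional $\Lambda$ vanishes on multiples of $y^2$ by definition. It also vanishes on multiples of $(y-x)^2$. Indeed, by (4.2), $-\Lambda(g)$ is the coefficient of $\ln u$ in $\int_{|y|<R}g\,d^4y/(\pi^2y^2(y-x)^2)$. This integral is analytic in $x$ when the second propagator cancels.

We may therefore insert (B.1). Modulo $y^2$ we have $(1-s)^j\equiv\chi_{j+1,0}(y)$, so
$$(z-\bar z)\,\Lambda\big((1-s)^j\big)=\frac{z^{j+1}-\bar z^{j+1}}{j+1}=\int_{1-z}^{1-\bar z}(1-s)^j\,ds .$$
This proves (6.1).

For $z,\bar z\notin[1,\infty)$, choose the path $s=(1-z)^\tau(1-\bar z)^{1-\tau}$ with $0\le\tau\le1$. Neither $s$ nor $s/v$ meets the negative real axis, so $\tilde A$ is holomorphic there.

Near $(z,\bar z)=(1,0)$ we use partial fractions:
$$\tilde A=-\frac1{3(1-v)}\int_{1-z}^{1-\bar z}ds\,\ln s\,\ln\frac sv\,\Big(\frac1{s-1}-\frac1{s-v}\Big).$$
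The first term gives a polynomial of degree two in $\lambda=\ln(1-z)$ with holomorphic coefficients. In the second we put $s=v\tau$, and the integral becomes
$$-\int_{1/(1-\bar z)}^{1/(1-z)}\frac{(\ln v+\ln\tau)\ln\tau}{\tau-1}\,d\tau=-\frac{\lambda^3}6+\text{lower powers}.$$
The coefficients are again holomorphic. Hence $\tilde A\in\mathcal A_3$, with top term $1/(18(1-v))$.

This is eq. (4.6) with $u$ and $v$ exchanged. The two computations take the limits in opposite orders, so their agreement is an independent check.

## References

1. F. Chavez and C. Duhr, *Three-mass triangle integrals and single-valued polylogarithms*, arXiv:1209.2722.
2. E. Panzer, *On hyperlogarithms and Feynman integrals with divergences and many scales*, arXiv:1401.4361.
3. J. Drummond, C. Duhr, B. Eden, P. Heslop, J. Pennington and V. A. Smirnov, *Leading singularities and off-shell conformal integrals*, arXiv:1303.6909.
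4. O. Schnetz, *Graphical functions and single-valued multiple polylogarithms*, arXiv:1302.6445.
5. E. Panzer, *Feynman integrals and hyperlogarithms*, arXiv:1506.07243.
6. M. Borinsky and O. Schnetz, *Graphical functions in even dimensions*, arXiv:2105.05015.
7. O. Schnetz, *Generalized single-valued hyperlogarithms*, arXiv:2111.11246.
8. X. Jiang, *Notes on the bootstrap of four-point conformal integrals*, arXiv:2607.11645, and references therein.
9. A. V. Belitsky, L. V. Bork, R. N. Lee, A. I. Onishchenko and V. A. Smirnov, *Five legs @ three loops: slightly off-shell dual conformal integrals*, arXiv:2605.17057.
10. J. L. Bourjaily, Y.-H. He, A. J. McLeod, M. von Hippel and M. Wilhelm, *Traintracks through Calabi–Yaus: amplitudes beyond elliptic polylogarithms*, arXiv:1805.09326.
11. C. Duhr, A. Klemm, F. Loebbert, C. Nega and F. Porkert, *The Basso–Dixon formula and Calabi–Yau geometry*, arXiv:2310.08625.
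12. F. Loebbert and S. F. Stawinski, *Conformal four-point integrals: recursive structure, Toda equations and double copy*, arXiv:2408.15331.
13. O. Schnetz, *Self-duality of massless scalar three-point amplitudes*, arXiv:2602.21057.
14. M. Golz, E. Panzer and O. Schnetz, *Graphical functions in parametric space*, arXiv:1509.07296.
15. K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, *New approach to evaluation of multiloop Feynman integrals: the Gegenbauer polynomial x-space technique*, Nucl. Phys. B174 (1980) 345.
16. F. Brown, *The massless higher-loop two-point function*, arXiv:0804.1660.
17. T. Terasoma, *Rational convex cones and cyclotomic multiple zeta values*, arXiv:math/0410306.
18. R. Pérez-Marco, *Local monodromy formula of Hadamard products*, arXiv:2011.10497.
19. F. Beukers and G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989) 325.
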